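\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{assum}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\X}{{\sf X}}
\newcommand{\R}{\mathbb{R}}

\title{Sharp Moment Conditions for Likelihood Ratio Gradients\\ of Steady-State Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady-state expectation $\alpha(\theta)=\pi(\theta)f$ of a general state space Markov chain whose kernel depends on a vector $\theta$. Glynn and Olvera-Cravioto proved, for geometrically ergodic chains, that $\alpha$ is differentiable and that its gradient is a limit of finite horizon likelihood ratio expectations. We determine which moment assumptions imply these two conclusions. If the return time to a small set has $r$ moments and the reward has $s$ moments, uniformly in $\theta$, and the kernel is $L^q$-differentiable, then both hold provided
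$$(r-1)\Big(1-\frac1q-\frac1s\Big)\ \ge\ \max\Big\{\frac12,\frac1q\Big\}.$$
For every other triple both can fail, and we find the optimal H\"older exponent of $\alpha$. For bounded rewards and scores the threshold is $r=3/2$. We also give a criterion with a single Lyapunov function that contains those of Glynn and Olvera-Cravioto and of Rhee and Glynn.
\end{abstract}

\section{Introduction}

Let $\Phi=\{\Phi_k:k\ge0\}$ be a Markov chain on a general state space $\X$, with a transition kernel $P(\theta)$ indexed by $\theta\in\Theta\subseteq\R^d$ and invariant distribution $\pi(\theta)$. Given a reward $f$, we would like to differentiate
$$\alpha(\theta)=\pi(\theta)f=\int_\X f(x)\,\pi(\theta,dx)$$
at a point $\theta_0$, and to obtain the gradient from a simulation run at $\theta_0$ alone.

We first describe the problem informally. Suppose that $P(\theta,x,dy)=p(\theta,x,y)P(\theta_0,x,dy)$, and put
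$$\alpha_n=\frac1n\sum_{l=0}^{n-1}f(\Phi_l),\qquad L_n(\theta)=\prod_{k=1}^np(\theta,\Phi_{k-1},\Phi_k),\qquad M_n=\nabla L_n(\theta_0).$$
The process $M_n$ is a martingale, and its increments $D_k$ are called scores. The likelihood ratio method rests on two assertions:
\begin{equation}\label{eq:goal}
\alpha\text{ is differentiable at }\theta_0,\qquad\text{and}\qquad E_{\theta_0}[\alpha_nM_n]\to\nabla\alpha(\theta_0)\quad\text{as }n\to\infty.
\end{equation}

Glynn and Olvera-Cravioto \cite[Theorem 2.10]{GO} prove \eqref{eq:goal} under a geometric drift condition. Geometric ergodicity is also the setting of the differentiability results in \cite{GL,HHW} and of the unbiased estimators of Wang and Rhee \cite{WR}. Outside that setting, the most general criterion that we know for the first assertion is due to Rhee and Glynn \cite[Theorem 4.1]{RG}, on which Fan and Glynn \cite{FG} build in their study of stochastic recursions. The criterion of \cite{RG} uses two nested Lyapunov functions. It forces the return time $\tau$ to a small set to have a finite second moment, even when the reward and the scores are bounded. Less is needed for special perturbations, such as a change in one row of a countable transition matrix \cite{BT}.

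The second moment appears when each score is estimated separately. A cycle contains $\tau$ scores, and each one multiplies a future reward of order $\tau$. The sum of the scores over a cycle, however, is only of order $\tau^{1/2}$, which suggests that the relevant quantity is $E[\tau^{3/2}]$. We show that this is the case, and we find the corresponding threshold for unbounded rewards and scores. In the new range the usual expression for the gradient, the stationary mean of a score times the solution of Poisson's equation, need not converge absolutely. The second moments used in \cite{GO} may also be infinite. We therefore work with whole excursions from the small set.

Section~\ref{S.Model} reduces \eqref{eq:goal} to two estimates for a single excursion. Section~\ref{S.Moment} contains the main result, Theorem~\ref{T.Main}. Section~\ref{S.Drift} gives a drift criterion that implies the theorems of \cite{GO} and \cite{RG} just cited. In Section~\ref{S.Sharp} we show that the range in Theorem~\ref{T.Main} cannot be enlarged. We also show there that the moment of order $3/2$ is necessary in \emph{every} regenerative model with bounded, nondegenerate scores, if rewards may depend on the current excursion. The longer proofs are collected in Section~\ref{S.Proofs}.

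\section{The model}\label{S.Model}

The space $\X$ carries a countably generated $\sigma$-field, all functions are measurable, and $\Theta$ is a neighborhood of $\theta_0$. We write $h=\theta-\theta_0$, $P=P(\theta_0)$ and $\pi=\pi(\theta_0)$, and $h'$ is the transpose of $h$. Expectation for the chain with kernel $P(\theta)$ started at $x$ is $E_{\theta,x}$, and $\theta$ is omitted when it equals $\theta_0$. Fix a set $K$ and a function $F:\X\to[1,\infty)$, and let
$$\tau=\inf\{k\ge1:\Phi_k\in K\},\qquad \|\lambda\|_F=\sup_{|f|\le F}|\lambda f|,\qquad \mathcal F_k=\sigma(\Phi_0,\dots,\Phi_k).$$
Rewards satisfy $|f|\le F$. The letter $C$ denotes a finite constant that may change between lines and does not depend on $\theta$, $n$ or $f$.

\begin{assum}\label{A.Basic}\leavevmode
\begin{enumerate}
\item $P(\theta,x,dy)=p(\theta,x,y)P(x,dy)$ for all $\theta\in\Theta$ and $x\in\X$, with $p(\theta_0,\cdot,\cdot)\equiv1$.
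\item There are $m\ge1$, $\delta>0$ and a probability measure $\nu$ with $P^m(\theta,x,\cdot)\ge\delta\nu$ for all $\theta\in\Theta$ and $x\in K$.
\item $P_{\theta,x}(\tau<\infty)=1$ for all $\theta$ and $x$, and $\sup_{\theta}\sup_{x\in K}E_{\theta,x}\sum_{l=0}^{\tau-1}F(\Phi_l)<\infty$.
\end{enumerate}
\end{assum}

Aperiodicity is not assumed. By \cite[Chapters 9 and 10]{MT}, each chain is positive Harris recurrent, the restriction of $\pi(\theta)$ to $K$ is invariant for the kernel $\Pi(\theta,x,\cdot)=P_{\theta,x}(\Phi_\tau\in\cdot)$, and Kac's formula holds:
\begin{equation}\label{eq:Kac}
\pi(\theta)g=\int_K\pi(\theta,dx)\,E_{\theta,x}\sum_{l=0}^{\tau-1}g(\Phi_l),\qquad g\ge0.
\end{equation}
In particular $\pi(\theta)F\le C$. Note also that $F$ is bounded on $K$.

Let $\pi_K=\pi(\cdot\cap K)/\pi(K)$ and $\Pi=\Pi(\theta_0)$. We write $E_{\theta,K}$ for expectation under $P(\theta)$ with initial law $\pi_K$; this initial law does not vary with $\theta$. Let $\Gamma(dx,dy)=\pi(dx)P(x,dy)$, and let $\|\cdot\|_q$ be the norm of $L^q(\Gamma)$. For a function $g$ on $\X^2$ put $g_k=g(\Phi_{k-1},\Phi_k)$. Then \eqref{eq:Kac} gives
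\begin{equation}\label{eq:Kac2}
\pi(K)\,E_K\sum_{k=1}^\tau|g_k|=\|g\|_1.
\end{equation}

We call $g$ \emph{centered} if $g(x,\cdot)$ is integrable with mean zero under $P(x,\cdot)$ for every $x$. The \emph{score} is a centered function $\dot p:\X^2\to\R^d$, and we set
$$D_k=\dot p(\Phi_{k-1},\Phi_k),\qquad M_n=\sum_{k=1}^nD_k,\qquad M_n^*=\max_{l\le n}|M_l|,\qquad \rho_\theta=p(\theta,\cdot,\cdot)-1-h'\dot p.$$
Each theorem specifies the sense in which $\dot p$ is the derivative of $p$. When it is the pointwise derivative, $M_n=\nabla L_n(\theta_0)$.

We need Poisson's equation only on $K$, where its solution is bounded.

\begin{lemma}\label{L.Poisson}
Let Assumption~\ref{A.Basic} hold.
\begin{enumerate}
\item For each $\theta$ and $|f|\le F$ there is a function $\hat f_\theta$ on $K$ with $|\hat f_\theta|\le C$, $\pi_K\hat f_\theta=0$ and
$$\hat f_\theta(x)-\Pi(\theta)\hat f_\theta(x)=E_{\theta,x}\sum_{l=0}^{\tau-1}\big(f(\Phi_l)-\alpha(\theta)\big),\qquad x\in K.$$
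\item If $w$ is bounded on $K$ and $\pi_Kw=0$, then for every $N\ge1$,
$$\pi_K|w|\le Nm\,\pi_K|w-\Pi w|+2(1-\delta/m)^N\sup|w|.$$
\end{enumerate}
\end{lemma}

Write $\hat f=\hat f_{\theta_0}$ and $\bar f=f-\pi f$, and define
\begin{equation}\label{eq:gamma}
U(x)=E_x\sum_{l=0}^\tau F(\Phi_l)M_l^*,\qquad
\gamma(f)=\pi(K)\,E_K\Big[\sum_{l=0}^{\tau-1}\bar f(\Phi_l)M_l+\hat f(\Phi_\tau)M_\tau\Big].
\end{equation}
The vector $\gamma(f)$ is well defined when $\pi_KU<\infty$, and it will turn out to be the gradient.

It is convenient to state the convergence in \eqref{eq:goal} for the integral-type estimator of \cite{GO},
$$Y_n=\frac1n\sum_{l=0}^{n-1}f(\Phi_l)M_l.$$
Whenever $Y_n$ and $\alpha_nM_n$ are both integrable, they have the same mean. Indeed, $n(\alpha_nM_n-Y_n)=\sum_{k=1}^nD_k\sum_{l<k}f(\Phi_l)$ is a martingale transform, and by backward induction such a transform is a martingale if its last term is integrable.

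\begin{defn}\label{D.LR}
The {\em likelihood ratio formula holds at $\theta_0$} if $\pi_KU<\infty$ and the following two statements are true.
\begin{itemize}
\item[(a)] $\sup_{|f|\le F}|\pi(\theta)f-\pi f-h'\gamma(f)|=o(|h|)$ as $h\to0$. In particular, $\nabla\alpha(\theta_0)=\gamma(f)$.
\item[(b)] For $|f|\le F$, the variables $Y_n$ are integrable and $E_\mu[Y_n]\to\gamma(f)$ for the following initial laws: every $\mu$ bounded by a multiple of $\pi$; $\mu=\delta_x$ for $\pi$-almost every $x$; and, if $U$ is bounded on $K$, every $\mu$ with $\mu U<\infty$.
\end{itemize}
\end{defn}

Both of our criteria are derived from the next proposition, in which
$$\eta_0(\theta)=E_K\sum_{l=0}^\tau F(\Phi_l)|L_l(\theta)-1|,\qquad \eta_1(\theta)=E_K\sum_{l=0}^\tau F(\Phi_l)|L_l(\theta)-1-h'M_l|.$$

\begin{prop}\label{P.Excursion}
Let Assumption~\ref{A.Basic} hold. Then $\|\pi(\theta)-\pi\|_F\le C\eta_0(\theta)$. If moreover $\pi_KU<\infty$ and $\eta_1(\theta)=o(|h|)$, then the likelihood ratio formula holds at $\theta_0$.
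\end{prop}

\section{A moment criterion}\label{S.Moment}

Fix exponents $1\le q\le\infty$, $1<r<\infty$ and $1<s\le\infty$ for the score, the return time and the reward, respectively.

\begin{assum}\label{A.Moment}
Assumption~\ref{A.Basic} holds, together with the following.
\begin{enumerate}
\item $\|\dot p\|_q<\infty$ and $\big\|q\big(p(\theta,\cdot,\cdot)^{1/q}-1\big)-h'\dot p\big\|_q=o(|h|)$. For $q=\infty$ the second condition is replaced by $\|\rho_\theta\|_\infty=o(|h|)$.
\item $\sup_\theta\sup_{x\in K}E_{\theta,x}[\tau^r]<\infty$.
\item $\sup_\theta\sup_{x\in K}E_{\theta,x}\sum_{l=0}^{\tau-1}F(\Phi_l)^s<\infty$. For $s=\infty$ this means that $F$ is bounded.
\end{enumerate}
\end{assum}

Condition (i) is the $L^q$-differentiability of mathematical statistics \cite{Wit}, and for $q=2$ it is Le Cam's differentiability in quadratic mean. It is imposed only at $\theta_0$ and only on average over $\pi$. When $K$ is a single state and (ii) holds, condition (iii) says that $\sup_\theta\pi(\theta)F^s<\infty$. Define
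\begin{equation}\label{eq:kappa}
\chi=\frac{r-1}{q}+\max\Big\{\frac12,\frac1q\Big\},\qquad \kappa=\frac{(r-1)(1-1/s)}{\chi}.
\end{equation}
Thus $\kappa\ge1$ exactly when $(r-1)(1-1/q-1/s)\ge\max\{1/2,1/q\}$.

\begin{theo}\label{T.Main}
Let Assumption~\ref{A.Moment} hold.
\begin{enumerate}
\item If $\kappa\ge1$, then the likelihood ratio formula holds at $\theta_0$. Moreover, $E_\mu[\alpha_nM_n]\to\nabla\alpha(\theta_0)$ for $\mu=\pi$, and for $\mu=\delta_x$ for $\pi$-almost every $x$.
\item If $\kappa<1$, then $\|\pi(\theta)-\pi\|_F=O(|h|^\kappa)$.
\end{enumerate}
\end{theo}

Theorem~\ref{T.Sharp} below shows that the range in (i) and the exponent in (ii) are best possible. For a bounded reward, the condition in (i) is $r\ge3/2$ when $q=\infty$ and $r\ge2$ when $q=2$.

The proof pairs the reward and the score of an excursion through H\"older's inequality. For a single observation this is the classical way of differentiating an expectation under differentiability in quadratic mean \cite[Section I.7]{IH}. Martingale moment bounds for the score over a fixed horizon are also used in \cite{WR}.

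\begin{remark}
The two centered estimators proposed in \cite{GO}, namely $(\alpha_n-\pi f)M_n$ and $n^{-1}\sum_{l<n}\bar f(\Phi_l)M_l$, have the same mean as $Y_n$. They are therefore asymptotically unbiased whenever $\kappa\ge1$. We make no claim about their limit laws in this range. If $K$ is a single state, then $\hat f=0$ and $\gamma(f)$ is a continuous function of the means of integrable cycle variables. Replacing these means by sample means gives the familiar regenerative estimator (see \cite{GL}), which is thus strongly consistent whenever $\kappa\ge1$.
\end{remark}

\begin{remark}
The test case in \cite{RG} is the waiting time chain of a stable G/G/1 queue with Pareto service times of variable scale. Let the service time tail be $(1+\theta v)^{-\beta}$, let the interarrival times have finite mean, and take $f(x)=x^t$ with $t>0$ and $K=\{0\}$. The logarithm of the service time density has two bounded $\theta$-derivatives, and $p$ is a conditional expectation of the ratio of these densities. Hence Assumption~\ref{A.Moment}(i) holds with $q=\infty$. Standard random walk estimates \cite{Gut} and monotonicity in $\theta$ give (ii) for $r<\beta$ and (iii) for $st<\beta-1$. So the likelihood ratio formula holds for $t<\beta-3/2$. The criterion of \cite{RG} needs a $\pi$-integrable Lyapunov function growing at least like $x^{t+1}$, which requires $t<\beta-2$.
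\end{remark}

\section{A drift criterion}\label{S.Drift}

We now assume for $\theta\neq\theta_0$ only the usual drift condition for the finiteness of $\pi(\theta)F$. Thus there are a constant $c_0$ and a function $V:\X\to[1,\infty)$, bounded on $K$, such that
\begin{equation}\label{eq:drift}
P(\theta)V\le V-F+c_01_K,\qquad\theta\in\Theta.
\end{equation}
This implies Assumption~\ref{A.Basic}(iii) by the comparison theorem \cite[Theorem 14.2.2]{MT}. All further integrability is required only under $P(\theta_0)$. For a scalar or vector function $g$ on $\X^2$, put
$$Q_n(g)=\Big(\sum_{k=1}^n|g_k|^2\Big)^{1/2},\qquad R_n(g)=\max_{l\le n}\Big|\sum_{k=1}^lg_k\Big|+Q_n(g),$$
and
$$N_V(g)=E_K\sum_{k=1}^\tau V(\Phi_k)\big(R_k(g)-R_{k-1}(g)\big).$$
Each $R_n$ is a seminorm in $g$, and $R_n(g)$ is nondecreasing in $n$ with $R_0(g)=0$.

\begin{theo}\label{T.Drift}
Let Assumption~\ref{A.Basic}(i)--(ii) and \eqref{eq:drift} hold. If $N_V(\dot p)<\infty$ and $N_V(\rho_\theta)=o(|h|)$, then the likelihood ratio formula holds at $\theta_0$.
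\end{theo}

The hypotheses can be checked with either of the following bounds. The first estimates each score separately, and the second uses their cancellation. The second is a form of Os\k{e}kowski's weighted Davis inequality \cite{Os}, and we include a short proof.

\begin{lemma}\label{L.Bounds}
For centered $g$,
$$N_V(g)\le C\int|g(x,y)|V(y)\,\Gamma(dx,dy)\qquad\text{and}\qquad N_V(g)\le C\,E_K\Big[Q_\tau(g)\max_{1\le k\le\tau}V(\Phi_k)\Big].$$
\end{lemma}

\begin{proof}
The first bound follows from $R_k(g)-R_{k-1}(g)\le2|g_k|$ and \eqref{eq:Kac2}. For the second, let $\sigma_t=\inf\{k\ge1:V(\Phi_k)>t\}$. Then
$$N_V(g)\le\int_0^\infty E_K[R_\tau(g)-R_{\sigma_t-1}(g);\,\sigma_t\le\tau]\,dt.$$
On $\{\sigma_t\le\tau\}$ the difference is at most $2Q_\tau(g)+\sup_l|\sum_{k\le l}g_k1(\sigma_t<k\le\tau)|$. By Davis's inequality, which is \eqref{eq:BDG} below with $b=1$, the integrand is at most $CE_K[Q_\tau(g);\sigma_t\le\tau]$. Now integrate over $t$.
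\end{proof}

\begin{cor}\label{C.Earlier}
Let $d=1$ and let Assumption~\ref{A.Basic}(i)--(ii) hold. The likelihood ratio formula holds at $\theta_0$ in each of the following cases.
\begin{enumerate}
\item $P(\theta)F\le\lambda F+c_11_K$ for all $\theta$, with $\lambda<1$, and uniformly in $x$,
$$\int|\dot p(x,y)|F(y)P(x,dy)\le CF(x),\qquad\int|\rho_\theta(x,y)|F(y)P(x,dy)\le o(|h|)F(x).$$
Here $K$ is to be replaced by $K\cap\{F\le2c_1/(1-\lambda)\}$, and $E_\mu[Y_n]\to\nabla\alpha(\theta_0)$ whenever $\mu F<\infty$.
\item Condition \eqref{eq:drift} holds, $p$ is continuously differentiable in $\theta$ with derivative $\dot p$ at $\theta_0$, and $\bar p=\sup_\theta|\partial_\theta p|$ satisfies $\int\bar p(x,y)V(y)\,\Gamma(dx,dy)<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (i), \eqref{eq:drift} holds for the smaller set with $V=2F/(1-\lambda)$. Since $\pi F<\infty$, the first bound of Lemma~\ref{L.Bounds} verifies the hypotheses of Theorem~\ref{T.Drift}. By \eqref{eq:future} below,
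$$U(x)\le CE_x\sum_{k=1}^\tau|D_k|V(\Phi_k)\le CE_x\sum_{l=0}^{\tau-1}F(\Phi_l)\le CF(x),$$
which gives the claim about $\mu$. In case (ii), use the same bound of Lemma~\ref{L.Bounds} and dominated convergence, noting that $|\rho_\theta|\le2|h|\bar p$.
\end{proof}

Case (i), applied along each coordinate, contains Theorem 2.10 of \cite{GO}, with $F$ in the role of their Lyapunov function. It allows rewards of order $F$ instead of $\sqrt F$, and it needs no second moment of the score.

Case (ii) contains the criterion for differentiability at $\theta_0$ in \cite[Theorem 4.1]{RG}. Besides \eqref{eq:drift}, that criterion assumes for all $\theta$ a second inequality
$$P(\theta)V_1(x)\le V_1(x)-\phi\Big(\int(1\vee\bar p(x,y))V(y)P(\theta,x,dy)\Big)+c_11_K(x),$$
where $V_1$ is finite and nonnegative and $\phi(t)\ge t$ is superlinear. At $\theta_0$ this gives $\int(1\vee\bar p)V\,d\Gamma\le c_1$ by \cite[Theorem 14.3.7]{MT}. It therefore also gives $\pi V<\infty$, hence $E_\pi[\tau]<\infty$, which by \eqref{eq:Kac} is equivalent to $E_K[\tau^2]<\infty$.

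\section{Sharpness of the moment criterion}\label{S.Sharp}

Our first converse covers every triple of exponents left out of Theorem~\ref{T.Main}(i).

\begin{theo}\label{T.Sharp}
Let $(q,r,s)$ satisfy $\kappa<1$. There is a countable state model with $d=1$, $\theta_0=0$ and $K=\{x_0\}$ that satisfies Assumption~\ref{A.Moment}, and a reward $|f|\le F$, such that for some $c>0$ and all small $\theta>0$,
$$\alpha(\theta)-\alpha(0)\ge\frac{c\,\theta^\kappa}{\log^2(1/\theta)},$$
and $E_{x_0}[\alpha_nM_n]=E_{x_0}[Y_n]\to\infty$. The law of $\tau$ in this model does not depend on $\theta$.
\end{theo}

The second converse concerns a given model. Let $\Theta$ be an open interval and $K=\{x_0\}$. Suppose that $P_{\theta,x}(\tau<\infty)=1$ and $E_{\theta,x_0}[\tau]<\infty$ for all $\theta$ and $x$. Suppose also that the densities $p$ are positive and that, uniformly in all arguments,
\begin{equation}\label{eq:nondeg}
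|\partial_\theta\log p|+|\partial_\theta^2\log p|\le C,\qquad\int\big(\partial_\theta\log p(\theta,x,y)\big)^2P(\theta,x,dy)\ge c>0.
\end{equation}
A particular reward, a constant one for instance, may have a smooth mean for reasons of its own, so a necessary condition must refer to a class of rewards. We use the bounded functions of the current excursion. Let $\Psi_n=(\Phi_j,\dots,\Phi_n)$, where $j\le n$ is the time of the latest visit to $x_0$. This is a Markov chain on finite strings, with the same return times and likelihood ratios as $\Phi$. Denote its invariant distribution by $\tilde\pi(\theta)$.

\begin{theo}\label{T.Iff}
In this setting the following are equivalent.
\begin{enumerate}
\item $\theta\mapsto E_{\theta,x_0}[\tau^{3/2}]$ is locally bounded.
\item The likelihood ratio formula holds for $\Psi$ with $F\equiv1$ at every point of $\Theta$, and $\tilde\pi(\theta)f$ has a locally bounded derivative for every bounded $f$.
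\item $\tilde\pi(\theta)f$ is locally Lipschitz for every bounded $f$.
\end{enumerate}
Furthermore, if $E_{\theta_0,x_0}[\tau^{3/2}]=\infty$, then $\tilde\pi(\theta)f$ fails to be differentiable at $\theta_0$ for some bounded $f$.
\end{theo}

\section{Proofs}\label{S.Proofs}

Throughout this section $F_l=F(\Phi_l)$, $\bar f_l=\bar f(\Phi_l)$, $L_l=L_l(\theta)$, and $\tau_i$ is the time of the $i$th return to $K$. We use the Burkholder--Davis--Gundy inequality \cite{Bu} in the following form. If $G$ is a martingale with $G_0=0$ and $1\le b<\infty$, then
\begin{equation}\label{eq:BDG}
E\Big[\sup_l|G_l|^b\Big]\le C_b\,E\Big[\Big(\sum_k|G_k-G_{k-1}|^2\Big)^{b/2}\Big].
\end{equation}
We begin with Poisson's equation on $K$.

\begin{proof}[Proof of Lemma~\ref{L.Poisson}]
Let $\bar\Pi=m^{-1}\sum_{i=1}^m\Pi(\theta)^i$ and $A=m^{-1}\sum_{i=1}^m\sum_{j=0}^{i-1}\Pi(\theta)^j$, so that $I-\bar\Pi=(I-\Pi(\theta))A$. The first visit to $K$ at or after time $m$ occurs at one of $\tau_1,\dots,\tau_m$. Hence $\bar\Pi(x,\cdot)\ge(\delta/m)\nu_\theta$ for $x\in K$, where $\nu_\theta$ is the law of the first state in $K$ for the chain started from $\nu$. So $\bar\Pi$ contracts oscillations by the factor $1-\delta/m$.

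The right side $g$ of the equation in (i) is bounded by $C$, and by \eqref{eq:Kac} it has mean zero under the invariant law of $\Pi(\theta)$. Thus $|\bar\Pi^ng|\le C(1-\delta/m)^n$, and $A\sum_{n\ge0}\bar\Pi^ng$ is a solution bounded by $C$. Subtracting its $\pi_K$-mean proves (i).

For (ii), take $\theta=\theta_0$ and write $w=\sum_{n<N}\bar\Pi^nA(w-\Pi w)+\bar\Pi^Nw$. On $L^1(\pi_K)$ the operators $\bar\Pi$ and $A$ have norms at most $1$ and $m$. The last term has mean zero, so it is bounded by its oscillation.
\end{proof}

We divide the proof of Proposition~\ref{P.Excursion} into two parts. The first is based on an excursion version of the classical perturbation identity for invariant measures \cite{Sch}. As in \cite{FG}, the perturbed solution of Poisson's equation is integrated against the unperturbed law.

\begin{proof}[Proof of Proposition~\ref{P.Excursion}: the bound and statement (a)]
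Let $\Delta=\alpha(\theta)-\alpha(\theta_0)$ and $H=\sum_{l<\tau}(f(\Phi_l)-\alpha(\theta))+\hat f_\theta(\Phi_\tau)$. For $x\in K$, a change of measure gives
$$e(x):=E_{\theta,x}[H]-E_x[H]=E_x\Big[\sum_{l<\tau}(f(\Phi_l)-\alpha(\theta))(L_l-1)+\hat f_\theta(\Phi_\tau)(L_\tau-1)\Big],$$
so $\pi_K|e|\le C\eta_0(\theta)$. By Lemma~\ref{L.Poisson}(i), $E_{\theta,x}[H]=\hat f_\theta(x)$ and $E_x[H]=(I-\Pi)\hat f(x)-\Delta E_x[\tau]+\Pi\hat f_\theta(x)$. Therefore
\begin{equation}\label{eq:identity}
(I-\Pi)(\hat f_\theta-\hat f)(x)=e(x)-\Delta E_x[\tau].
\end{equation}
Integrating against $\pi_K$ and using $E_K[\tau]=1/\pi(K)$, we get $\Delta=\pi(K)\,\pi_Ke$. This proves $\|\pi(\theta)-\pi\|_F\le C\eta_0(\theta)$.

Now suppose that $\pi_KU<\infty$ and $\eta_1(\theta)=o(|h|)$. Then $\eta_0(\theta)=O(|h|)$, so \eqref{eq:identity} and Lemma~\ref{L.Poisson}(ii) show that $\pi_K|\hat f_\theta-\hat f|\to0$, uniformly in $f$. Replacing $L_l-1$ by $h'M_l$ in $\pi_Ke$ gives
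$$|\Delta-h'\gamma(f)|\le C\eta_1(\theta)+|h|\,|\Delta|\,\pi_KU+|h|\,E_K\big[|M_\tau|\,|\hat f_\theta-\hat f|(\Phi_\tau)\big].$$
Since $\Phi_\tau$ has law $\pi_K$, the last expectation is at most $t\,\pi_K|\hat f_\theta-\hat f|+CE_K[|M_\tau|;|M_\tau|>t]$ for every $t>0$. Letting $h\to0$ and then $t\to\infty$ proves (a).
\end{proof}

The second part uses only $\pi_KU<\infty$. The difficulty is that the sums $\sum_{l<n}P^l\bar f$ may be unbounded in $n$ when $E_K[\tau^2]=\infty$. We show that on $K$ their unbounded part does not depend on the state, and we remove it with the martingale property.

\begin{proof}[Proof of Proposition~\ref{P.Excursion}: statement (b)]
Let $\omega$ be the period of $P$. For every initial law $\mu$ we have, by \cite[Theorem 13.3.4]{MT},
\begin{equation}\label{eq:TV}
\frac1\omega\sum_{i=0}^{\omega-1}\mu P^{n+i}\to\pi\quad\text{in total variation.}
\end{equation}
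The set $K$ meets only one cyclic class, because $\nu$ must be carried by the class that lies $m$ steps after any class meeting $K$. Hence $\tau$ is $P_K$-almost surely a multiple of $\omega$. Let $S_n=\sum_{l=0}^{n-1}P^l\bar f$, with $S_n=0$ for $n\le0$. Assumption~\ref{A.Basic}(iii) gives
\begin{equation}\label{eq:linear}
E_x\sum_{l<n}F_l\le E_x\sum_{l<\tau_n}F_l\le Cn,\qquad x\in K.
\end{equation}

\emph{Step 1: $S_n$ has bounded oscillation on $K$.} Since $\pi=\pi P^m\ge\delta\pi(K)\nu$, we have $|\nu S_{n+1}-\nu S_n|\le C$. Thus $B_n=\max_{j\le n}\sup_K|S_j-\nu S_j|$ is finite. Let $\sigma=\inf\{k\ge0:\Phi_k\in K\}$ and $V_0(y)=E_y\sum_{l<\sigma}F_l$. By \eqref{eq:linear}, $P^mV_0\le C$ on $K$. If $V_0(y)<\infty$, then $S_j(y)=E_y[\sum_{l<\sigma\wedge j}\bar f_l+S_{j-\sigma}(\Phi_\sigma)]$, and so
$$|S_j(y)-\nu S_j|\le CV_0(y)+B_j.$$
For $x\in K$ and $n\ge m$,
$$S_n(x)-\nu S_{n-m}=S_m(x)+\int\big(P^m(x,dy)-\delta\nu(dy)\big)\big(S_{n-m}(y)-\nu S_{n-m}\big).$$
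The measure in the integral is positive with mass $1-\delta$. Together with \eqref{eq:linear} for $n<m$, this gives $B_n\le C+(1-\delta)B_n$, so $B_n\le C/\delta$. Setting $c_n=\pi_KS_n$ and $w_n=S_n-c_n$, and using $\pi_K\le C\pi$, we conclude that
\begin{equation}\label{eq:wn}
\sup_K|w_n|\le C,\qquad|c_{n+1}-c_n|\le C.
\end{equation}

\emph{Step 2: $w_n\to\hat f$ in $L^1(\pi_K)$.} If $j$ is a fixed multiple of $\omega$, then $S_n-S_{n-j}\to0$ in $L^1(\pi)$. This follows from \eqref{eq:TV} for bounded $f$, and in general because $P$ is a contraction on $L^1(\pi)$. In particular $c_n-c_{n-\omega}\to0$. Also, $\xi_n=S_{n-\tau}(\Phi_\tau)-S_n(\Phi_\tau)$ tends to zero in $P_K$-probability, and $|\xi_n|\le C\tau$ by \eqref{eq:wn}. By the strong Markov property and dominated convergence,
$$(I-\Pi)w_n(x)=E_x\Big[\sum_{l<\tau\wedge n}\bar f_l+\xi_n\Big]\to(I-\Pi)\hat f(x)\quad\text{in }L^1(\pi_K).$$
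Lemma~\ref{L.Poisson}(ii), applied to $w_n-\hat f$, gives the claim.

\emph{Step 3: the contribution of one excursion.} Let $U_n(x)=E_x\sum_{l\le\tau\wedge n}F_lM_l^*$, and take any $x\in\X$ with $U_n(x)<\infty$. Then $(M_{l\wedge\tau})_{l\le n}$ is a $P_x$-martingale, and \eqref{eq:linear} gives $E_x\sum_{l<n}F_l|M_{l\wedge\tau}|\le CnU_n(x)$. Define
$$u_n(x)=E_x\sum_{l<n}\bar f_lM_{l\wedge\tau}=E_x\Big[\sum_{l<\tau\wedge n}\bar f_lM_l+M_{\tau\wedge n}S_{n-\tau}(\Phi_\tau)\Big].$$
Substitute $S_{n-\tau}=w_{n-\tau}+c_n-\sum_{l<\tau\wedge n}(c_{n-l}-c_{n-l-1})$. The term $c_n$ drops out because $E_x[M_{\tau\wedge n}]=0$. With $y_l(x)=E_x[M_l;\tau>l]$, the martingale property then yields
\begin{equation}\label{eq:un}
u_n(x)=E_x\Big[\sum_{l<\tau\wedge n}\bar f_lM_l+M_\tau w_{n-\tau}(\Phi_\tau)1(\tau<n)\Big]-\sum_{l<n}y_l(x)(c_{n-l}-c_{n-l-1}).
\end{equation}
By \eqref{eq:wn}, $|u_n|\le CU_n\le CU$.

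For $\pi_K$-almost every $x$ we have $\sum_l|y_l(x)|\le U(x)<\infty$. Moreover $y_l(x)=y_{j\omega}(x)$ for $j\omega\le l<(j+1)\omega$, since $\tau$ is a multiple of $\omega$. The first $J\omega$ terms of the last sum in \eqref{eq:un} therefore add up to $\sum_{j<J}y_{j\omega}(x)(c_{n-j\omega}-c_{n-(j+1)\omega})$, which tends to zero. The remaining terms contribute at most $C\sum_{l\ge J\omega}|y_l(x)|$. So the whole sum tends to zero. By Step 2, $w_{n-\tau}(\Phi_\tau)\to\hat f(\Phi_\tau)$ in $P_K$-probability. Dominated convergence now shows that $u_n\to u$ in $L^1(\pi_K)$, where
$$u(x)=E_x\Big[\sum_{l<\tau}\bar f_lM_l+M_\tau\hat f(\Phi_\tau)\Big],\qquad|u|\le CU,\qquad\pi(1_Ku)=\gamma(f).$$

\emph{Step 4: summing over excursions.} Put $K_t=K\cap\{U\le t\}$, and suppose that
\begin{equation}\label{eq:mu}
\mu U_n=o(n),\qquad\lim_{t\to\infty}\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\mu P^j(1_{K\setminus K_t}U)=0.
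\end{equation}
Split $M_l$ into its increments over the excursions that start at time $0$ and at the later visits to $K$. The bounds of Step 3 and \eqref{eq:mu} show that $F_lM_l$ is $P_\mu$-integrable. In particular $E_\mu[M_l]=0$, and the Markov property gives
$$E_\mu[Y_n]=\frac1nE_\mu\sum_{l<n}\bar f_lM_l=\frac{\mu u_n}n+\frac1n\sum_{j=1}^{n-1}\mu P^j(1_Ku_{n-j}).$$
By \eqref{eq:mu}, the first term tends to zero, and the contribution of $K\setminus K_t$ to the second is negligible as $n\to\infty$ and then $t\to\infty$. By \eqref{eq:TV}, $n^{-1}\sum_{j<n}\mu P^j(1_{K_t}u)\to\pi(1_{K_t}u)$. Again by \eqref{eq:TV}, there are $\epsilon_j\to0$ with
$$\mu P^j(1_{K_t}|u_{n-j}-u|)\le\omega\,\pi(1_K|u_{n-j}-u|)+Ct\epsilon_j,$$
and the average of the right side over $1\le j<n$ tends to zero. Hence $E_\mu[Y_n]\to\gamma(f)$.

It remains to check \eqref{eq:mu} for the laws in Definition~\ref{D.LR}(b). It is immediate if $U$ is bounded on $K$ and $\mu U<\infty$. If $\mu\le C\pi$, the second condition follows from the invariance of $\pi$. The first follows from \eqref{eq:Kac} and dominated convergence, since
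$$\pi U_n\le E_K\sum_{j<\tau}U_n(\Phi_j)\le2E_K\sum_{l\le\tau}\big((l\wedge n)+1\big)F_lM_l^*=o(n).$$
Finally, $E_K[U(\Phi_j);j<\tau]\le2\pi_KU$ for each $j$, so $U<\infty$ $\pi$-almost everywhere by \eqref{eq:Kac}. Hopf's ergodic theorem \cite{Kr} states that $n^{-1}\sum_{j\le n}P^jv\to\pi v$ $\pi$-almost everywhere for $v\in L^1(\pi)$. Taking $v=1_{K\setminus K_t}U$ for integer $t$ gives \eqref{eq:mu} for $\mu=\delta_x$ and $\pi$-almost every $x$.
\end{proof}

To estimate $\eta_0$ and $\eta_1$, we expand the likelihood ratio up to a stopping time and treat the rest of the excursion under $P(\theta)$. Let $z=p(\theta,\cdot,\cdot)-1=h'\dot p+\rho_\theta$ and $\varphi(t)=t\wedge t^2$, and define
$$T=\inf\{n:R_n(z)>1/2\},\qquad A_l=\varphi\big(|h|R_l(\dot p)\big)+\big(R_l(\rho_\theta)\wedge1\big).$$

\begin{lemma}\label{L.Stop}
On $\{T<\infty\}$ we have $L_T\le6R_T(z)$ and $A_T\ge1/16$. Moreover,
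\begin{align}
\eta_0(\theta)&\le2E_K\sum_{l\le\tau}F_l\,(R_l(z)\wedge1)+E_{\theta,K}\sum_{T\le l\le\tau}F_l,\label{eq:eta0}\\
\eta_1(\theta)&\le33E_K\sum_{l\le\tau}F_lA_l+E_{\theta,K}\sum_{T\le l\le\tau}F_l.\label{eq:eta1}
\end{align}
\end{lemma}

\begin{proof}
Fix $l$ and write $R=R_l(z)$, $x=|h|R_l(\dot p)$, $y=R_l(\rho_\theta)$ and $Z=\sum_{k\le l}z_k$. Then $R\le x+y$ and $y\le R+x$.

Suppose that $l<T$. Since $|\log(1+t)-t|\le t^2$ for $|t|\le1/2$, we have $|\log L_l-Z|\le Q_l(z)^2$ and $|\log L_l|\le R\le1/2$. Hence
$$|L_l-1-Z|\le2R^2,\qquad|L_l-1|\le2R\le1.$$
Now $R^2\le2(x^2\wedge1)+2(y^2\wedge1)\le2A_l$. Also $|Z-h'M_l|\le y\le4A_l$, because $y>1$ forces $x>1/2$ and then $y\le2x\le4\varphi(x)$. Thus $|L_l-1-h'M_l|\le8A_l$.

Suppose that $l\ge T$. Then $\max\{x,y\}>1/4$, so $A_l\ge1/16$ and $1+|h'M_l|\le2+\varphi(x)\le33A_l$. Hence $|L_l-1-h'M_l|\le L_l+33A_l$, and likewise $|L_l-1|\le L_l+2(R\wedge1)$.

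Both displays follow, since $E_K[F_lL_l;T\le l\le\tau]=E_{\theta,K}[F_l;T\le l\le\tau]$. Finally, $L_T=L_{T-1}(1+z_T)\le2(1+R_T(z))\le6R_T(z)$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{T.Main}]
Define $a$, $a^*$ and $b$ by
$$\frac1a=\frac1s+\frac1r\Big(1-\frac1s\Big),\qquad\frac1{a^*}=1-\frac1a,\qquad\frac1b=\frac1q+\frac1r\Big(\frac12-\frac1q\Big)^+=\frac\chi r.$$
Then $1<a<\infty$, $1\le b\le q$, $b<\infty$ and $\kappa=b/a^*$. Write $\|\cdot\|_{K,b}$ for the norm of $L^b(P_K)$, and let $W=\sum_{l\le\tau}F_l$. With the usual reading for infinite exponents,
$$W\le C+\tau^{1-1/s}\Big(\sum_{l<\tau}F_l^s\Big)^{1/s},\qquad Q_\tau(g)\le\tau^{(1/2-1/q)^+}\Big(\sum_{k\le\tau}|g_k|^q\Big)^{1/q}.$$
H\"older's inequality, \eqref{eq:Kac2} and \eqref{eq:BDG} therefore give
\begin{equation}\label{eq:moments}
\sup_\theta E_{\theta,K}[W^a]<\infty,\qquad\|R_\tau(g)\|_{K,b}\le C\|g\|_q\quad\text{for centered }g.
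\end{equation}

We claim that $\rho_\theta=\rho^{(1)}+\rho^{(2)}$ with both terms centered and
\begin{equation}\label{eq:split}
\|\rho^{(1)}\|_q=o(|h|),\qquad\|\rho^{(2)}\|_1=o(|h|^b).
\end{equation}
For $q=\infty$ take $\rho^{(2)}=0$. For $q<\infty$ let $v=q((1+z)^{1/q}-1)$ and $\zeta=z1(z>1)$. Along any sequence $h\to0$, the functions $|v|^q/|h|^q$ are uniformly integrable under $\Gamma$, and $v\to0$ in measure. On $\{z>1\}$ we have $v\ge\log2$ and $z\le Cv^q$, so $\|\zeta\|_1=o(|h|^q)$. On $\{z\le1\}$ the function $v$ is bounded and $|z-v|\le Cv^2$. Hence $|z-\zeta-v|\le C|v|(|v|\wedge1)$ everywhere, which gives $\|\rho_\theta-\zeta\|_q=o(|h|)$. Obtain $\rho^{(1)}$ and $\rho^{(2)}$ from $\rho_\theta-\zeta$ and $\zeta$ by subtracting their $P(x,\cdot)$-means. This at most doubles the norms, and it preserves the sum because $\rho_\theta$ is centered. So \eqref{eq:split} holds.

Let $X_1=|h|R_\tau(\dot p)+R_\tau(\rho^{(1)})$ and $X_2=R_\tau(\rho^{(2)})$, so that $R_\tau(z)\le X_1+X_2$. By \eqref{eq:moments}, \eqref{eq:split} and \eqref{eq:Kac2},
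$$X_1/|h|\to R_\tau(\dot p)\text{ in }L^b(P_K),\qquad E_K[(X_2\wedge1)^b]\le E_K[X_2]=o(|h|^b).$$
By dominated convergence, $\|\varphi(|h|R_\tau(\dot p))\|_{K,b}=o(|h|)$. It follows that
\begin{equation}\label{eq:AR}
\|A_\tau\|_{K,b}=o(|h|),\qquad\|R_\tau(z)\wedge1\|_{K,b}=O(|h|).
\end{equation}
Next, Lemma~\ref{L.Stop} gives
\begin{align*}
P_{\theta,K}(T\le\tau)&=E_K[L_T;T\le\tau]\le6E_K[R_\tau(z);R_\tau(z)>1/2]\\
&\le CE_K[X_1^b;X_1>1/4]+12E_K[X_2]=o(|h|^b).
\end{align*}
By H\"older's inequality under $P_{\theta,K}$,
\begin{equation}\label{eq:tail}
E_{\theta,K}\sum_{T\le l\le\tau}F_l\le E_{\theta,K}[W;T\le\tau]=o(|h|^{b/a^*})=o(|h|^\kappa).
\end{equation}

If $\kappa\ge1$, then $b\ge a^*$. Hence $\pi_KU\le E_K[WR_\tau(\dot p)]<\infty$, and $E_K[WA_\tau]=o(|h|)$ by \eqref{eq:AR}. With \eqref{eq:eta1} and \eqref{eq:tail} we obtain $\eta_1(\theta)=o(|h|)$, so Proposition~\ref{P.Excursion} applies. Moreover $1/q+1/s<1$, so $\alpha_nM_n$ is integrable under $P_\pi$, and hence under $P_x$ for $\pi$-almost every $x$. It then has the same mean as $Y_n$. This proves (i).

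If $\kappa<1$, then $b<a^*$ and
$$E_K[W(R_\tau(z)\wedge1)]\le C\big(E_K[(R_\tau(z)\wedge1)^b]\big)^{1/a^*}=O(|h|^\kappa).$$
Now \eqref{eq:eta0}, \eqref{eq:tail} and Proposition~\ref{P.Excursion} give (ii).
\end{proof}

For the drift criterion, the Lyapunov function takes the place of H\"older's inequality.

\begin{proof}[Proof of Theorem~\ref{T.Drift}]
By \eqref{eq:drift}, the comparison theorem and the boundedness of $F$ on $K$, every stopping time $\sigma\ge1$ satisfies, for all $\theta$ and $x$,
\begin{equation}\label{eq:future}
E_{\theta,x}\Big[\sum_{\sigma\le l\le\tau}F_l\,\Big|\,\mathcal F_\sigma\Big]\le CV(\Phi_\sigma)\quad\text{on }\{\sigma\le\tau\}.
\end{equation}
Also, $(V(\Phi_{n\wedge\tau}))_{n\ge1}$ is a nonnegative supermartingale. For a nondecreasing adapted process $B$ with $B_0=0$, let $J(B)=E_K\sum_{k=1}^\tau V(\Phi_k)(B_k-B_{k-1})$. Writing $B$ as the sum of its increments, and conditioning the $k$th term on $\mathcal F_k$, we obtain from these two facts that
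\begin{equation}\label{eq:J}
E_K\sum_{l\le\tau}F_lB_l\le CJ(B),\qquad E_K[B_TV(\Phi_T);T\le\tau]\le J(B).
\end{equation}
The choice $B_l=R_l(\dot p)$ gives $\pi_KU\le CN_V(\dot p)<\infty$.

Now take $B_l=\varphi(|h|R_l(\dot p))+R_l(\rho_\theta)$, so that $B_l\ge A_l$. The increments of $\varphi(|h|R_l(\dot p))/|h|$ tend to zero and are at most twice those of $R_l(\dot p)$. By dominated convergence, $J(B)=o(|h|)+N_V(\rho_\theta)=o(|h|)$. Lemma~\ref{L.Stop} gives $L_T\le6(1+B_T)\le CB_T$. Hence, by \eqref{eq:future} and \eqref{eq:J},
$$E_{\theta,K}\sum_{T\le l\le\tau}F_l\le CE_K[L_TV(\Phi_T);T\le\tau]\le CJ(B).$$
So \eqref{eq:eta1} yields $\eta_1(\theta)\le CJ(B)=o(|h|)$, and Proposition~\ref{P.Excursion} applies.
\end{proof}

The counterexamples use the fact that a majority of $k$ coin tosses responds to a bias of order $k^{-1/2}$. In the remaining proofs $c$ denotes a positive constant.

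\begin{proof}[Proof of Theorem~\ref{T.Sharp}]
For $j\ge1$ let $n_j=2^j$. Let $k_j=n_j+1$ if $q\ge2$ and $k_j=1$ if $q<2$. Put
$$v_j=c\,j^{-2}n_j^{-r},\qquad\lambda_j=(n_j^r/k_j)^{1/q},\qquad\beta_j=n_j^{(r-1)/s},$$
where $\sum_jv_j=1$. From $x_0$ the chain selects a type $j$ with probability $v_j$ and idles for $n_j$ steps. It then makes $k_j$ independent tosses $\varepsilon_i=\pm1$, one per step, each with mean $\frac12\tanh(\lambda_j\theta)$. It next spends $n_j$ steps in states where $f=\beta_j\,\mathrm{sign}(\varepsilon_1+\dots+\varepsilon_{k_j})$, and returns to $x_0$. Elsewhere $f=0$, and $F=1\vee|f|$. The state records the type, the elapsed time and the tosses made so far.

A cycle of type $j$ has a fixed length, at most $4n_j$. This gives Assumption~\ref{A.Basic} and Assumption~\ref{A.Moment}(ii)--(iii). On a toss, $p=1+\frac12\varepsilon\tanh(\lambda_j\theta)$ and $\dot p=\lambda_j\varepsilon/2$; on all other steps $p=1$. For $q=\infty$ we have $\lambda_j=1$, and Assumption~\ref{A.Moment}(i) is clear. For $q<\infty$ it follows by dominated convergence from $|q(p^{1/q}-1)|\le C\lambda_j|\theta|$ and $\sum_jv_jk_j\lambda_j^q<\infty$. By \eqref{eq:kappa},
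\begin{equation}\label{eq:scales}
v_jn_j\beta_j=c\,j^{-2}n_j^{-\kappa\chi},\qquad c\,n_j^\chi\le\lambda_j\sqrt{k_j}\le Cn_j^\chi.
\end{equation}

For odd $k$, let $\psi_k(t)$ be the expected sign of the sum of $k$ tosses with mean $t$. Then $\psi_k(0)=0$ and
$$\frac{d}{dt}\psi_k(t)=k\binom{k-1}{(k-1)/2}2^{1-k}(1-t^2)^{(k-1)/2}.$$
This derivative is nonnegative, and it is at least $c\sqrt k$ for $|t|\le1/(2\sqrt k)$. So $\psi_k(t)\ge c$ for $t\ge1/(4\sqrt k)$. By \eqref{eq:Kac},
$$\alpha(\theta)=\frac1{E_{x_0}[\tau]}\sum_jv_jn_j\beta_j\,\psi_{k_j}\big(\tfrac12\tanh(\lambda_j\theta)\big).$$
Thus $\alpha(0)=0$, and all terms are nonnegative for $\theta>0$. For small $\theta>0$, keep only the first $j$ with $\theta\lambda_j\sqrt{k_j}\ge1$. For this $j$ the last factor is at least $c$, and $n_j^\chi\le C/\theta$. The lower bound on $\alpha(\theta)$ now follows from \eqref{eq:scales}.

Finally, start the chain at $x_0$ with $\theta=0$. Because of the idle steps, $\alpha_nM_n$ and $Y_n$ are bounded for each $n$. Given the sequence of types, the tosses are independent symmetric signs. Hence $E_{x_0}[\alpha_nM_n]=E_{x_0}[Y_n]=n^{-1}\sum_{l<n}P^lg(x_0)$, where
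$$g=\tfrac12\beta_j\lambda_jE|\varepsilon_1+\dots+\varepsilon_{k_j}|\ge c\beta_jn_j^\chi$$
on the reward states of type $j$, and $g=0$ elsewhere. By \eqref{eq:scales}, $\pi g\ge c\sum_jj^{-2}n_j^{(1-\kappa)\chi}=\infty$. Applying \eqref{eq:TV} to $g\wedge N$ and letting $N\to\infty$ shows that the averages tend to infinity.
\end{proof}

The last proof reverses the martingale estimate behind Theorem~\ref{T.Main}.

\begin{proof}[Proof of Theorem~\ref{T.Iff}]
Any point of $\Theta$ can serve as $\theta_0$, after dividing the densities by their values at that point. All chains below start at $x_0$.

Assume (i). By \eqref{eq:nondeg}, the score is bounded and centered, $|\rho_\theta|\le Ch^2$ for small $h$, and $P(\theta,x_0,\cdot)\ge\frac12P(x_0,\cdot)$ near $\theta_0$. So $\Psi$ satisfies Assumption~\ref{A.Moment} near $\theta_0$ with $q=s=\infty$ and $r=3/2$, for which $\kappa=1$. Since $\hat f=0$, for $|f|\le1$ we have by \eqref{eq:gamma} and \eqref{eq:BDG}
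$$|\gamma(f)|\le2E[\tau M_\tau^*]\le2\big(E[\tau^{3/2}]\big)^{2/3}\big(E[(M_\tau^*)^3]\big)^{1/3}\le CE[\tau^{3/2}],$$
with $C$ independent of $\theta_0$. This proves (ii), and (ii) clearly implies (iii).

For the converse, let $\|\cdot\|$ be the total variation norm, and suppose that $\|\tilde\pi(\theta)-\tilde\pi(\theta_0)\|\le\Lambda|h|$ near $\theta_0$. We claim that
\begin{equation}\label{eq:converse}
E[\tau^{3/2}]\le C(1+\Lambda)(E[\tau])^2,
\end{equation}
where $C$ depends only on the constants in \eqref{eq:nondeg}. The mass of $\tilde\pi(\theta)$ at the string $(x_0)$ is $1/E_\theta[\tau]$. Hence $|E_\theta[\tau]-E[\tau]|\le\Lambda|h|E_\theta[\tau]E[\tau]$ and $E_\theta[\tau]\to E[\tau]$. Since $L_l$ is a function of $\Psi_l$ for $l<\tau$, Kac's formula gives
$$E\sum_{l<\tau}|L_l-1|=\big\|E_\theta[\tau]\,\tilde\pi(\theta)-E[\tau]\,\tilde\pi(\theta_0)\big\|\le2\Lambda|h|\,E_\theta[\tau]\,E[\tau].$$
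Dividing by $|h|$ and applying Fatou's lemma, we get $E\sum_{l<\tau}|M_l|\le2\Lambda(E[\tau])^2$. The scores are bounded, so Taylor's formula gives $E[|M_{l+1}|^3-|M_l|^3\mid\mathcal F_l]\le C(|M_l|+1)$. Therefore
$$E\big[|M_{\tau\wedge n}|^3\big]\le C(1+\Lambda)(E[\tau])^2.$$
On the other hand, \eqref{eq:nondeg} and the lower bound in Rosenthal's inequality \cite[Theorem 2.12]{HH} give
$$c\,E\big[(\tau\wedge n)^{3/2}\big]\le E\Big[\Big(\sum_{k\le\tau\wedge n}E[D_k^2\mid\mathcal F_{k-1}]\Big)^{3/2}\Big]\le CE\big[|M_{\tau\wedge n}|^3\big].$$
Letting $n\to\infty$ proves \eqref{eq:converse}.

If (iii) holds, the uniform boundedness principle shows that $\tilde\pi(\cdot)$ is Lipschitz in total variation on compact intervals. Then $E_\theta[\tau]$ is continuous, and \eqref{eq:converse} gives (i). Likewise, if $\tilde\pi(\theta)f$ is differentiable at $\theta_0$ for every bounded $f$, the same principle provides a finite $\Lambda$ at $\theta_0$, and \eqref{eq:converse} gives $E[\tau^{3/2}]<\infty$. This proves the last assertion.
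\end{proof}

\end{document}
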